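# Modules over multiplier bimonoids as split quotients of free objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm and Lack proved that the comodules over a regular multiplier bimonoid form a monoidal category, and that the modules do so under a splitting hypothesis. They proved the same for multiplier bicomonads and bimonads. We give a simpler proof, in which the modules inherit their defining equations from free objects of which they are split quotients.

## 1. Introduction

Over a bimonoid $A$ in a braided monoidal category, with multiplication $m$ and comultiplication $d$, the product of two modules is a module and the product of two comodules is a comodule. Both constructions can be expressed through the *fusion morphism* $(1.m)(d.1):A.A\to A.A$ of [12]. One may therefore hope to carry them out for structures like Van Daele's multiplier Hopf algebras [13], which have fusion morphisms but need have neither a unit nor a comultiplication $A\to A.A$.

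Böhm and Lack did this in [5]. Their main result is that the monoidal structure of the base category lifts to the comodules over a *regular multiplier bimonoid*, and also to its modules if two specified morphisms are split epimorphisms [5, Corollaries 4.8 and 5.9]. They deduce it from theorems about endofunctors of arbitrary monoidal categories [5, Theorems 4.5 and 5.5], which in turn rest on one-sided versions. We reprove all of these statements under the same hypotheses, using only the definitions of [5]. Related results, for other notions of module or under further assumptions, are in [8], [9], [4] and [3].

The substantial case is that of modules. A module must satisfy five equations, and its action must be a split epimorphism. In [5] these conditions are checked for a product one at a time. One large diagram splits the action, and another establishes an interchange law needed for the fifth equation.

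We avoid both diagrams by working in a monoidal category $\mathcal Z$ whose objects carry the data of a module but obey no axioms. A multiplier bimonad $T$ provides *free objects* $FX$ in $\mathcal Z$, and its axioms say that they satisfy the five equations. Equations pass to split quotients. For modules $P$ and $Q$, the actions give morphisms
$$F(TP.TQ)\longrightarrow FP.FQ\longrightarrow P.Q$$
in $\mathcal Z$ which are split epimorphisms in the base category, and the theorem follows.

The ingredients have precedents. The category $\mathcal Z$ is a variant, without axioms, of the lax centre (see [7]). Reading a fusion equation as an intertwining property is standard for multiplicative unitaries [1, 11, 10]. That quotients inherit equations is part of the easy half of Birkhoff's theorem [2]. The formulas for products, the functors induced by a multiplier bimonoid, and the computation (5.2) are from [5], as is, in essence, our short argument for comodules. What is new is the treatment of modules by descent from free objects.

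The proof for modules over a multiplier bimonad consists of Section 2 and Section 5.2. The braid calculations of Section 3 serve only to pass from functors to bimonoids.

### Notation

As in [5], a dot denotes the monoidal product, $I$ the unit, and $b$ the braiding when there is one. Composition is juxtaposition and binds more tightly than the dot, so $xb.1$ means $(xb).1$. Associativity and unit constraints are suppressed. We write $\mathcal C^{\rm rev}$ for $\mathcal C$ with the product reversed, and $\overline{\mathcal C}$ for $\mathcal C$ with the inverse braiding. Numbered references to [5] follow the arXiv version.

## 2. Transfers and fusion equations

In this section $T$ is any endofunctor of a monoidal category $\mathcal C$.

**Definition 2.1.** A *left transfer* on an object $Q$ is a natural transformation $\hat q_X:T(X.Q)\to TX.Q$. A *morphism* $(P,\hat p)\to(Q,\hat q)$ is a morphism $f:P\to Q$ with $(1.f)\hat p_X=\hat q_XT(1.f)$ for all $X$. A *right transfer* $\check q_X:T(Q.X)\to Q.TX$ is a left transfer in $\mathcal C^{\rm rev}$.

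We give $I$ the identity transfers, and $P.Q$ the transfers
$$(\hat p_X.1)\,\hat q_{X.P},\qquad (1.\check q_X)\,\check p_{Q.X}.\tag{2.1}$$
A product of morphisms is a morphism, by naturality of the transfers. Both bracketings of $P.Q.R$ carry the left transfer $(\hat p_X.1.1)(\hat q_{X.P}.1)\hat r_{X.P.Q}$, and similarly on the right. So the objects with a left transfer, with a right transfer, or with one of each, form monoidal categories with strict monoidal forgetful functors. To lift the monoidal structure to a full subcategory, it suffices to show that the subcategory contains $I$ and is closed under products.

Any natural transformation $\hat T_2:T(X.TY)\to TX.TY$ is a left transfer on $TY$. We write $FY$ for the resulting object.

**Lemma 2.2.** *A left transfer $\hat q$ satisfies the fusion equation*
$$(\hat T_2.1)\,\hat q_{X.TY}\,T(1.\hat q_Y)=(1.\hat q_Y)\,\hat T_2\quad\text{on }T(X.T(Y.Q))\tag{2.2}$$
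*if and only if each $\hat q_Y$ is a morphism $F(Y.Q)\to FY.Q$. The objects satisfying it include $I$ and are closed under products.*

*Proof.* The transfer on $F(Y.Q)$ is $\hat T_2$, and that on $FY.Q$ is $(\hat T_2.1)\hat q_{X.TY}$. This gives the first claim. For $I$, the morphism in question is an identity. For $P.Q$, it is the composite of morphisms $F(Y.P.Q)\to F(Y.P).Q\to FY.P.Q$. ∎

## 3. Multiplier bimonoids

In this section $\mathcal C$ is braided. We recall the definition of regular multiplier bimonoid and record two facts about the braiding.

### 3.1. Definition

For an endomorphism $x$ of a product of two objects, put $x_{12}=x.1$, $x_{23}=1.x$ and
$$x_{13}=(b^{-1}.1)(1.x)(b.1)=(1.b)(x.1)(1.b^{-1}),\qquad \bar x_{13}=(b.1)(1.x)(b^{-1}.1).$$
The two expressions for $x_{13}$ agree by naturality of $b$. A *counital fusion morphism* is a pair $t:A.A\to A.A$, $e:A\to I$ with $t_{12}t_{13}t_{23}=t_{23}t_{12}$ and $(1.e)t=1.e$.

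**Definition 3.1** ([5, Definition 3.8])**.** A *regular multiplier bimonoid* $A$ consists of counital fusion morphisms $t^1,t^2,t^3,t^4$ in $\mathcal C$, $\mathcal C^{\rm rev}$, $\overline{\mathcal C}$, $\overline{\mathcal C}{}^{\rm rev}$ respectively, with a common counit $e$, such that
$$m:=(e.1)t^1=(1.e)t^2=(e.1)t^3b=(1.e)t^4b,\tag{3.1}$$
$$t^i_{12}t^j_{23}=t^j_{23}t^i_{12}\qquad(i=2,4;\ j=1,3),\tag{3.2}$$
$$(1.m)(b.1)(1.t^1)=(1.m)(t^3b.1),\qquad (m.1)(1.b)(t^2.1)=(m.1)(1.t^4b).$$

Explicitly, the conditions on $t^4$ alone are $t^4_{23}t^4_{13}t^4_{12}=t^4_{12}t^4_{23}$ and $(e.1)t^4=e.1$.

### 3.2. Two properties of the braiding

Call a variable object $X$ *idle* in a composite if each factor has the form $g.1_X.h$ or $1.b_{M,X}^{\pm1}.1$. By the hexagon axiom, $X$ is idle in $b^{\pm1}_{M,N.X.N'}$.

**Lemma 3.2.** *Let $X$ be idle in $f_X:L.X.R\to L'.X.R'$, and let $f_I$ be the same composite with $I$ in place of $X$. Then*
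$$f_X=(1.b_{R',X})(f_I.1)(1.b_{R,X}^{-1}).$$
*Hence an equation between two such composites holds for all $X$ if it holds for $I$, and $f_X$ is a split epimorphism if $f_I$ is.*

*Proof.* The formula is preserved by composition. It holds for factors of the first form by naturality of $b$, and for those of the second by the hexagon axiom. ∎

The next lemma is a form of the passage between fusion operators and cocycloids in [12]. Put $\Delta=(b.1)(1.b)(b.1)=(1.b)(b.1)(1.b)$, an isomorphism.

**Lemma 3.3.** *For endomorphisms $x,y,z$ of the appropriate twofold products,*
$$(xb.1)(1.yb)(zb.1)=x_{12}\,\bar y_{13}\,z_{23}\,\Delta,\qquad (1.xb)(yb.1)(1.zb)=x_{23}\,y_{13}\,z_{12}\,\Delta .$$

*Proof.* For the first, use $(b.1)y_{23}=\bar y_{13}(b.1)$ and then $(b.1)(1.b)z_{12}=z_{23}(b.1)(1.b)$. For the second, use $(1.b)y_{12}=y_{13}(1.b)$ and then $(1.b)(b.1)z_{23}=z_{12}(1.b)(b.1)$. ∎

## 4. Comodules and multiplier bicomonads

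We first treat comodules over a functor, and then specialize to $(-).A$.

### 4.1. The category of comodules

Let $G$ be an endofunctor of a monoidal category $\mathcal C$ with natural transformations
$$\check G_2:GX.GY\to G(GX.Y),\qquad \hat G_2:GX.GY\to G(X.GY),\qquad \varepsilon:GX\to X,$$
and put $G_2=G(\varepsilon.1)\check G_2$. A *multiplier bicomonad* [5, Definition 4.1] is such a structure subject to axioms, none of which we need. Transfers for $G$ are taken in $\mathcal C^{\rm op}$. They have the form $\check v_X:V.GX\to G(V.X)$ and $\hat v_X:GX.V\to G(X.V)$, and those on $V.W$ are $\check v(1.\check w)$ and $\hat w(\hat v.1)$.

**Definition 4.1** ([5, Definition 4.4])**.** The *$G$-comodules* form the full subcategory of those $(V,\check v,\hat v)$ satisfying

- (C1) $G(\check v_Y.1)\,\check v_{GY.X}\,(1.\check G_2)=\check G_2(\check v_Y.1)$ on $V.GY.GX$;
- (C2) $G(1.\hat v_Y)\,\hat v_{X.GY}\,(\hat G_2.1)=\hat G_2(1.\hat v_Y)$ on $GX.GY.V$;
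- (C3) $\varepsilon\check v_X=1.\varepsilon$ and $\varepsilon\hat v_X=\varepsilon.1$;
- (C4) $G_2(1.\check v_Y)=G_2(\hat v_X.1)$ on $GX.V.GY$.

**Theorem 4.2.** *The $G$-comodules form a monoidal category with a strict monoidal forgetful functor to $\mathcal C$.*

*Proof.* Conditions (C1) and (C2) are (2.2) in $(\mathcal C^{\rm op})^{\rm rev}$ and $\mathcal C^{\rm op}$, so Lemma 2.2 covers them. The others are trivial for $I$. For $V.W$ we have $\varepsilon\check v(1.\check w)=(1.\varepsilon)(1.\check w)=1.1.\varepsilon$, symmetrically for $\hat w(\hat v.1)$, and
$$G_2(1.\check v)(1.1.\check w)=G_2(\hat v.1)(1.1.\check w)=G_2(1.\check w)(\hat v.1.1)=G_2(\hat w.1)(\hat v.1.1).\qquad∎$$

### 4.2. Comodules over a multiplier bimonoid

**Definition 4.3** ([5, Definition 4.7])**.** A *comodule* over a regular multiplier bimonoid $A$ is an object $V$ with endomorphisms $v^1,v^3$ of $V.A$ such that

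- (c1) $v^1_{12}v^1_{13}t^1_{23}=t^1_{23}v^1_{12}$;
- (c2) $v^3_{12}\bar v^3_{13}t^3_{23}=t^3_{23}v^3_{12}$;
- (c3) $(1.e)v^1=1.e=(1.e)v^3$;
- (c4) $(1.m)(b.1)(1.v^1)=(1.m)(v^3b.1)$.

A *morphism* is an $f:V\to W$ with $(f.1)v^i=w^i(f.1)$ for $i=1,3$.

**Corollary 4.4.** *The $A$-comodules form a monoidal category with a strict monoidal forgetful functor to $\mathcal C$.*

*Proof.* Take $G=(-).A$ and $\varepsilon=1.e$, and on $X.A.Y.A$ put
$$\check G_2=1_X.t^1_{13},\qquad \hat G_2=(1.1.t^3b)(1.b.1).$$
Then $G_2=(1.1.m)(1.b.1)$. Any triple $(V,v^1,v^3)$ induces transfers $\check v_X=v^1_{13}$ and $\hat v_X=1_X.v^3b$. Putting $X=I$ and using naturality of $b$ shows that this embeds the triples as a full subcategory. It contains $I$. It is closed under products because $X$ is idle in the transfers on $V.W$, so that by Lemma 3.2 they are induced by their values at $I$.

The objects $X,Y$ are idle in (C1)–(C4), so we may put $X=Y=I$. Then (C1), (C3) and (C4) become (c1), (c3) and (c4), while (C2) becomes
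$$(v^3b.1)(1.v^3b)(t^3b.1)=(1.t^3b)(b.1)(1.v^3b).$$
This is (c2) by Lemma 3.3. So the $A$-comodules are the triples that induce $G$-comodules, and Theorem 4.2 applies. ∎

The product is $(V.W,\ v^1_{13}w^1_{23},\ w^3_{23}v^3_{13})$, as in [5].

## 5. Modules and multiplier bimonads

We arrange the definitions so that the same five equations describe both a multiplier bimonad and its modules.

### 5.1. Multiplier bimonad

Let $T$ be an endofunctor of a monoidal category $\mathcal C$, and let $\mathcal Z$ be the monoidal category of objects with both a left and a right transfer. Suppose given a morphism $T_0:TI\to I$ and natural transformations
$$\hat T_2:T(X.TY)\to TX.TY,\qquad \check T_2:T(TX.Y)\to TX.TY .$$
They make each $TZ$ into an object $FZ=(TZ,\hat T_2,\check T_2)$ of $\mathcal Z$, which we call *free*. For $Q$ in $\mathcal Z$, consider the following equations, for all $X$ and $Y$:

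- (M1) $(\hat T_2.1)\,\hat q_{X.TY}\,T(1.\hat q_Y)=(1.\hat q_Y)\hat T_2$ on $T(X.T(Y.Q))$;
- (M2) $(1.\check T_2)\,\check q_{TY.X}\,T(\check q_Y.1)=(\check q_Y.1)\check T_2$ on $T(T(Q.Y).X)$;
- (M3) $(\check T_2.1)\,\hat q_{TX.Y}=(1.\hat q_Y)\check T_2$ on $T(TX.Y.Q)$;
- (M4) $(1.\hat T_2)\,\check q_{X.TY}=(\check q_X.1)\hat T_2$ on $T(Q.X.TY)$;
- (M5) $(T_0.1)\hat q_I=(1.T_0)\check q_I$ on $TQ$.

Here (M1) and (M2) are (2.2) in $\mathcal C$ and in $\mathcal C^{\rm rev}$. The two sides of (M5) are the *left* and *right actions* $TQ\to Q$. When they agree we speak of *the action* $q$.

**Definition 5.1** ([5, Definitions 5.1 and 5.4])**.** We call $T$ a *multiplier bimonad* if every free object satisfies (M1)–(M5) and $T_0:FI\to I$ is a morphism of $\mathcal Z$. The *$T$-modules* form the full subcategory of $\mathcal Z$ on the objects that satisfy (M1)–(M5) and whose action is a split epimorphism in $\mathcal C$.

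These are the axioms of [5], regrouped. The condition on $T_0$ is the pair of counitality axioms. For free objects, (M3) and (M4) are both the first compatibility diagram of [5, Definition 5.1], and (M5) is the second.

### 5.2. The category of modules

Let $T$ be a multiplier bimonad. A *cover* is a morphism of $\mathcal Z$ that is a split epimorphism in $\mathcal C$; its section need not lie in $\mathcal Z$. A product of covers is a cover.

**Lemma 5.2.** *Let $f:P\to Q$ be a cover. Each of (M1)–(M5) that holds for $P$ holds for $Q$. If $P$ is a module, so is $Q$.*

*Proof.* For fixed $X,Y$, each equation has the form $\alpha_Q=\beta_Q:HQ\to KQ$, where $H,K$ are endofunctors of $\mathcal C$. For (M1), for instance, $H=T(X.T(Y.-))$ and $K=TX.TY.(-)$. Both sides are built from the transfers of $Q$ and from $\hat T_2,\check T_2,T_0$, so they are natural with respect to morphisms of $\mathcal Z$. Hence
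$$\alpha_Q\,Hf=Kf\,\alpha_P=Kf\,\beta_P=\beta_Q\,Hf,$$
and we may cancel the split epimorphism $Hf$. Naturality of the action reads $q\,Tf=fp$, so $q$ is a split epimorphism if $p$ is. ∎

**Lemma 5.3.** *Suppose that $Q$ satisfies (M1), (M2) and (M5), and that its action $q$ is a split epimorphism. Then $q:FQ\to Q$ is a cover and $Q$ is a module.*

*Proof.* By Lemma 2.2, the composite $q=(T_0.1)\hat q_I:FQ\to FI.Q\to Q$ is a morphism for the left transfers. Symmetrically, $q=(1.T_0)\check q_I$ is a morphism for the right transfers. So $q$ is a cover, and $Q$ inherits (M3) and (M4) from $FQ$ by Lemma 5.2. ∎

**Theorem 5.4.** *Let $T$ be a multiplier bimonad such that $T_0$ and the morphisms*
$$(T_0.1.1)(\hat T_2.1)\hat T_2:T(TX.TY)\to TX.TY\tag{5.1}$$
*are split epimorphisms. Then the $T$-modules form a monoidal category with a strict monoidal forgetful functor to $\mathcal C$.*

*Proof.* By Lemma 2.2, the objects $I$ and $FX.FY$ satisfy (M1) and (M2). Both actions on $I$ are $T_0$. The left action on $FX.FY$ is (5.1). It equals the right action, since (M5), (M3) and (M5) for free objects give in turn
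$$(T_0.1.1)(\hat T_2.1)\hat T_2=(1.T_0.1)(\check T_2.1)\hat T_2=(1.T_0.1)(1.\hat T_2)\check T_2=(1.1.T_0)(1.\check T_2)\check T_2.\tag{5.2}$$
So $I$ and $FX.FY$ are modules by Lemma 5.3.

If $P$ and $Q$ are modules, then $p.q:FP.FQ\to P.Q$ is a cover by Lemma 5.3. Hence $P.Q$ is a module by Lemma 5.2. ∎

**Remark 5.5.** Lemma 5.3 shows that (M3) and (M4) can be dropped from the definition of a module. Also, the hypotheses of Theorem 5.4 hold *if and only if* the modules form a monoidal subcategory of $\mathcal Z$ containing the free objects. They are necessary because $T_0$ and (5.1) are the actions on $I$ and $FX.FY$. They are sufficient because $T_0.1:FI.FX\to FX$ is then a cover. In that case the modules are exactly the objects covered by free ones.

### 5.3. Modules over a multiplier bimonoid

**Definition 5.6** ([5, Definition 5.7])**.** A *module* over a regular multiplier bimonoid $A$ is an object $Q$ with endomorphisms $q^1$ of $A.Q$ and $q^4$ of $Q.A$ such that $(e.1)q^1$ is a split epimorphism and

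- (m1) $t^1_{12}q^1_{13}q^1_{23}=q^1_{23}t^1_{12}$;
- (m2) $t^4_{23}q^4_{13}q^4_{12}=q^4_{12}t^4_{23}$;
- (m3) $t^4_{12}q^1_{23}=q^1_{23}t^4_{12}$;
- (m4) $t^1_{23}q^4_{12}=q^4_{12}t^1_{23}$;
- (m5) $(e.1)q^1=(1.e)q^4b$.

A *morphism* is an $f:P\to Q$ with $(1.f)p^1=q^1(1.f)$ and $(f.1)p^4=q^4(f.1)$.

**Corollary 5.7.** *If $e$ and $(m.1)(b^{-1}.1)(1.t^1)$ are split epimorphisms, then the $A$-modules form a monoidal category with a strict monoidal forgetful functor to $\mathcal C$.*

*Proof.* Take $T=A.(-)$ and $T_0=e$, and put
$$\hat T_2=t^1_{13}.1_Y\ \text{ on }A.X.A.Y,\qquad \check T_2=(1.b.1)(t^4b.1.1)\ \text{ on }A.A.X.Y.$$
Any triple $(Q,q^1,q^4)$ induces transfers $\hat q_X=q^1_{13}$ and $\check q_X=q^4b.1_X$, with left action $(e.1)q^1$. As in Corollary 4.4, this embeds the triples as a full subcategory of $\mathcal Z$ that contains $I$. It is closed under products because $X$ is idle in (2.1).

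The objects $X,Y$ are idle in (M1)–(M5), so we may put $X=Y=I$. Then (M1) and (M5) become (m1) and (m5), and the other three become
$$\begin{aligned}(1.t^4b)(q^4b.1)(1.q^4b)&=(q^4b.1)(1.b)(t^4b.1),\\ (t^4b.1)\,q^1_{13}&=(1.q^1)(t^4b.1),\\ (1.t^1)(q^4b.1)&=(q^4b.1)\,t^1_{13}.\end{aligned}$$
The first is (m2) by Lemma 3.3. The others are (m3) and (m4), since $(b.1)x_{13}=x_{23}(b.1)$. So the $A$-modules are the triples whose induced objects satisfy (M1)–(M5) and have split epimorphic action.

It remains to check the hypotheses of Theorem 5.4. The object $FI$ is induced by $(A,t^1,t^4)$. This triple satisfies (m1) and (m2) by the fusion equations, (m3) and (m4) by (3.2), and (m5) by (3.1). Since $Z$ is idle in the equations for $FZ$, every free object satisfies (M1)–(M5). Counitality of $t^1$ and $t^4$ says that $e:FI\to I$ is a morphism. Thus $T$ is a multiplier bimonad.

Finally, $X,Y$ are idle in (5.1), whose value at $X=Y=I$ is $(m.1)(b^{-1}.1)(1.t^1)(b.1)$. So (5.1) is a split epimorphism by Lemma 3.2. ∎

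The product is $(P.Q,\ p^1_{12}q^1_{13},\ q^4_{23}p^4_{13})$, as in [5].

**Remark 5.8.** The one-sided results of [5] follow by omitting steps. Keeping only $\check v$, $v^1$ and $t^1$ in Section 4, with their fusion and counit equations, proves [5, Theorem 2.9 and Corollary 2.13]. Keeping only left transfers, left actions, (M1) and (m1) in Section 5 proves [5, Theorem 2.18 and Corollary 2.23]; the computation (5.2) is then unnecessary.

**Remark 5.9.** In Section 5.2 the split epimorphisms may be replaced, both in the definitions and in the hypotheses, by a class of epimorphisms like those used in [6]. The proofs only require that the class contain the isomorphisms, be closed under composition, products and $T$, and contain $g$ whenever it contains $f$ and $gf$.
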